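\documentclass[11pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the asymptotics of group Russian roulette}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In group Russian roulette, $n$ people simultaneously shoot a random other person, and the survivors repeat this until at most one is left. Van de Brug, Kager and Meester proved that the probability~$p_n$ that nobody is left approaches a non-constant, continuous, periodic function of~$\log n$. We give a short proof of their theorem, including its numerical bounds, and obtain a rate of convergence. The proof uses one coupling, one second moment estimate, and the values of~$p_n$ for $n\leq54$.
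\end{abstract}

\maketitle

\section{Introduction and main result}

The following game appears in Winkler's puzzle collection~\cite{Winkler}. A room contains $n$~people. In each round, everyone who is alive picks one of the other living people, uniformly and independently, and all those who were picked are shot dead. The game stops when fewer than two people remain. Let $p_n$ be the probability that it stops with an empty room.

A round leaves a fraction of about $1/e$ of the players alive, with fluctuations of order~$\sqrt n$. For large~$n$ it therefore lowers $\log n$ by almost exactly~1, and one expects the outcome to depend on the fractional part of~$\log n$. The main theorem confirms this.

\begin{theorem}
\label{thm:main}
There are a continuous function $f\colon\R\to[0,1]$ of period~1 and a constant~$C$ such that
\[
	\abs{p_{\floor{\exp x}}-f(x)}\leq Ce^{-x/4}
	\qquad\text{for all $x\geq0$}.
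\]
Moreover, $\sup f\geq0.5159$ and $\inf f\leq0.4766$.
\end{theorem}

This contains the theorem of van de Brug, Kager and Meester~\cite{BKM}, which asserts uniform convergence without a rate, together with the bounds $\sup f\geq0.515428$ and $\inf f\leq0.477449$. Their proof compares a round with two occupancy models, derives exponential tail bounds, and shows in three stages that two coupled games collide. Its numerical input consists of the~$p_n$ for $n\leq6000$ and of occupancy probabilities with up to about $60000$ boxes.

Non-convergence has two other proofs. Calkin, Canfield and Wilf~\cite{CCW} answered a question of Lampert and Slater about the same sequence, using martingale concentration and a computation. Cator and Don~\cite{CD} use only means and variances. From the data of~\cite{BKM} they obtain the sharper bounds $\limsup p_n>0.5227$ and $\liminf p_n<0.4714$. They also show that their moment conditions alone cannot give asymptotic periodicity. For leader election algorithms in which the number of survivors is stochastically increasing in~$n$, periodicity was proved by Janson, Lavault and Louchard~\cite{JLL}.

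We borrow an idea from each of the last two papers. As in~\cite{CD}, we follow a game started from about $ye^k$ people for $k$~rounds, and prove by induction that the number of survivors is then within $O(\sqrt y)$ of~$y$ in mean square, uniformly in~$k$. As in~\cite{JLL}, we bound the increments $p_{n+1}-p_n$ recursively through a coupling, and finish with Cauchy's criterion. No result of these papers is assumed.

Two observations make the proof short. First, given the mean square estimate, periodicity only requires increments of order $o(n^{-1/2})$. Such a bound follows from a direct coupling in which one person is deleted from a round, and we never need two games to collide. Second, a parabola lying below or above the sequence~$(p_n)$ turns the same estimate into a numerical bound on~$f$. This loses so little that we can use the maximum of~$p_n$ at $n=18$ and the minimum at $n=30$. A finite calculation remains, but all of its output fits in Table~\ref{tab:p}.

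Section~\ref{sec:prelims} contains the coupling and the mean square estimate. The numerical bounds are proved in Section~\ref{sec:nonconvergence}, and the existence of~$f$ in Section~\ref{sec:periodicity}.

\section{Coupling and moment bounds}
\label{sec:prelims}

Write $S_n$ for the number of people, out of~$n$, who survive one round, with $S_0=0$ and $S_1=1$. Write $X^n_k$ for the number alive after $k$~rounds. We have $p_0=1$, $p_1=0$, and by the Markov property
\begin{equation}
	\label{eq:harmonic}
	p_n=\E p_{S_n}=\E p_{X^n_k}\qquad(n,k\geq0).
\end{equation}

\subsection{Deleting one person}

The coupling below imitates the familiar way of deleting a point from a random permutation, in which the predecessor of the point inherits its successor.

\begin{lemma}
\label{lem:coupling}
For each $n\geq2$, there is a coupling of $S_n$ and~$S_{n+1}$ with $\E(S_n-S_{n+1})^+\leq1/n$.
\end{lemma}

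\begin{proof}
Take a round with people $1,\dots,n+1$. Let $T$ be the target of person $n+1$, and let $R$ be the set of people who aim at $n+1$. Now remove person $n+1$. People outside~$R$ keep their targets. If $R\neq\emptyset$, then $r=\min R$ takes over the target~$T$, unless $T=r$. Every member of~$R$ who is still without a target picks a fresh one, uniformly among the $n-1$ others.

Given~$R$, the variable~$T$ is uniform on $\{1,\dots,n\}$ and independent of the retained targets. Hence the $n$ resulting targets are independent, and each is uniform among the $n-1$ other people. So we have constructed a round with $n$~people.

Every victim of the old round, except possibly $n+1$ and~$T$, is a victim of the new round. If $R=\emptyset$, then $n+1$ was not a victim. If $R\neq\emptyset$ and $T\neq r$, then $T$ is still a victim. In both cases the number of victims drops by at most one. Since the number of people drops by one, $S_n\leq S_{n+1}$. The remaining case, $R\neq\emptyset$ and $T=r$, has probability at most~$1/n$. There the number of victims drops by at most two, so $S_n\leq S_{n+1}+1$.
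\end{proof}

\subsection{Mean and variance}

Set $\mu_n=\E S_n$ and $\beta=1-2/e=0.2642\ldots$.

\begin{lemma}
\label{lem:moments}
For $n\geq3$,
\[
	\frac{n-1}{e}\leq\mu_n\leq\frac ne
	\qquad\text{and}\qquad
	\Var S_n\leq\beta\mu_n+\frac2{e^2}.
\]
Furthermore, $\mu_n=(n-\frac12)/e+O(1/n)$.
\end{lemma}

\begin{proof}
Let $u=1/(n-1)\in(0,\frac12]$. A given person survives with probability $q=(1-u)^{1/u}\leq1/e$, so $\mu_n=nq\leq n/e$. Also,
\[
	\log\frac{e\mu_n}{n-1}=\log(1+u)-\frac u2-\frac{u^2}3-\frac{u^3}4-\dotsb.
\]
The right side is concave in~$u$, vanishes at $u=0$, and equals $\log(3e/8)>0$ at $u=\frac12$. It is therefore nonnegative, which is the lower bound on~$\mu_n$. It also equals $u/2+O(u^2)$, which gives the asymptotic formula.

Two given people both survive with probability
\[
	\Bigl(\frac{n-3}{n-1}\Bigr)^{n-2}\Bigl(\frac{n-2}{n-1}\Bigr)^2
	=q^2\Bigl(1-\frac1{(n-2)^2}\Bigr)^{n-2}
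	\leq q^2e^{-1/(n-2)}
	\leq q^2\,\frac{n-2}{n-1}.
\]
Thus $\Var S_n\leq n(n-2)q^2+nq-n^2q^2=\mu_n(1-2q)$. The bounds on~$\mu_n$ give $1-2q\leq\beta+2/(en)$ and $2\mu_n/(en)\leq2/e^2$, and the claim follows.
\end{proof}

\subsection{Several rounds}

The next estimate is a version of \cite[Lemmas 1 and~2]{CD} with explicit constants that are good for small~$y$.

\begin{lemma}
\label{lem:rounds}
If $y\geq15$, $k\geq0$ and $n=\floor{ye^k}$, then
\[
	\E(X^n_k-y)^2\leq0.46\,y+1.
\]
\end{lemma}

\begin{proof}
We first show that for every integer $m\geq0$,
\begin{equation}
	\label{eq:onestep}
	\E(S_m-y)^2\leq\tfrac98t^2+\beta y+\tfrac56,
	\qquad\text{where }t=m/e-y.
\end{equation}
If $m\leq2$, then $S_m\in\{0,1\}$ and $\abs t\geq0.95y$, so the left side is at most $y^2\leq\frac98t^2$. If $m\geq3$, Lemma~\ref{lem:moments} gives
\[
	\E(S_m-y)^2
	\leq(\mu_m-y)^2+\beta\mu_m+\frac2{e^2}
	\leq\Bigl(\mu_m-y+\frac\beta2\Bigr)^2+\beta y+\frac2{e^2}.
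\]
Since $0\leq m/e-\mu_m\leq1/e$, the number $\mu_m-y+\beta/2$ is within $\frac14$ of~$t$. Its square is thus at most $(\abs t+\frac14)^2\leq\frac98t^2+\frac9{16}$. As $\frac9{16}+2/e^2<\frac56$, this proves~\eqref{eq:onestep}.

Now we use induction on~$k$, for all $y\geq15$ at once. The case $k=0$ is clear. For $k\geq1$, condition on $X^n_{k-1}$ and apply~\eqref{eq:onestep}, and then apply the induction hypothesis with $ey$ in place of~$y$:
\begin{align*}
	\E(X^n_k-y)^2
	&\leq\frac9{8e^2}\E(X^n_{k-1}-ey)^2+\beta y+\tfrac56\\
	&\leq0.153\,(0.46\,ey+1)+0.265\,y+\tfrac56
	\leq0.46\,y+1.\qedhere
\end{align*}
\end{proof}

\section{Non-convergence}
\label{sec:nonconvergence}

\begin{theorem}[Non-convergence]
\label{thm:nonconvergence}
For every integer $k\geq0$,
\[
	p_{\floor{18.5e^k}}\geq0.5159
	\qquad\text{and}\qquad
	p_{\floor{30.5e^k}}\leq0.4766.
\]
\end{theorem}

We enclose the sequence~$(p_n)$ between two parabolas and take expectations. Both parabolas soon leave $[0,1]$, so only a few values of~$p_n$ matter. The following lemma holds all the numerical work.

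\begin{lemma}
\label{lem:parabolas}
For every integer $n\geq0$ we have $L(n)\leq p_n\leq U(n)$, where
\[
	L(n)=0.535-0.002\,(n-18.5)^2,\qquad
	U(n)=0.463+0.0009\,(n-30.5)^2.
\]
\end{lemma}

\begin{proof}
For $n\geq55$ we have $L(n)<0$ and $U(n)>1$. It remains to compute $p_n$ for $n\leq54$.

Let $D(n,k)$ count the ways in which $n$~people can choose their targets so that the survivors are a prescribed set of $k$~people. Then $D(n,0)$ is the number of derangements of $n$~points, and $D(n,n)=0$. For $1\leq k<n$, single out one of the prescribed survivors. He has $n-k$ possible targets. Nobody aims at him, so the others play a round among themselves. The survivors of that round must be the other $k-1$ prescribed people, with or without his target. As in the usual count of surjections, we get
\[
	D(n,k)=(n-k)\bigl(D(n-1,k)+D(n-1,k-1)\bigr).
\]
Put $W(n,k)=D(n,k)/(k!\,(n-k)!)$. For $n\geq1$ we then have $W(n,n)=0$, $W(n,0)=\sum_{j=0}^n(-1)^j/j!$, and
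\begin{equation}
	\label{eq:triangle}
	W(n,k)=W(n-1,k)+\frac{n-k}k\,W(n-1,k-1)\qquad(1\leq k<n).
\end{equation}
For $n\geq2$ we have $\P(S_n=k)=n!\,W(n,k)/(n-1)^n$, so by~\eqref{eq:harmonic},
\begin{equation}
	\label{eq:average}
	p_n=\frac{n!}{(n-1)^n}\sum_{k<n}W(n,k)\,p_k.
\end{equation}
For example, $p_2=1$, $p_3=\frac14$ and $p_4=\frac{11}{27}$, and the row $W(5,\cdot)=(\frac{11}{30},\frac72,4,\frac23,0)$ gives $p_5=\frac{17}{32}$.

Continuing in this way yields Table~\ref{tab:p}. All terms in \eqref{eq:triangle} and~\eqref{eq:average} are nonnegative, so there is no cancellation. The table was worked out without software, carrying six decimals for~$p_n$, with the row sums $\sum_kW(n,k)=(n-1)^n/n!$ as a check. All the quantities are rational, so it can also be reproduced in exact arithmetic.

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|cccccccccc}
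$n$&$+0$&$+1$&$+2$&$+3$&$+4$&$+5$&$+6$&$+7$&$+8$&$+9$\\
\hline
 0&1    &0    &1    &.2500&.4074&.5313&.5839&.5611&.5110&.4677\\
10&.4453&.4432&.4554&.4748&.4955&.5136&.5271&.5352&.5379&.5361\\
20&.5307&.5228&.5134&.5034&.4937&.4849&.4772&.4711&.4667&.4638\\
30&.4626&.4629&.4645&.4672&.4708&.4751&.4798&.4849&.4901&.4954\\
40&.5004&.5052&.5097&.5138&.5174&.5204&.5230&.5250&.5265&.5275\\
50&.5280&.5280&.5275&.5266&.5254
\end{tabular}
\medskip
\caption{The values of $p_n$ for $0\leq n\leq54$, to within $10^{-4}$.}
\label{tab:p}
\end{table}

For $\abs{n-18.5}=\frac12,\frac32,\dots,\frac{15}2$, the values of~$L(n)$ are
\[
	.5345,\ .5305,\ .5225,\ .5105,\ .4945,\ .4745,\ .4505,\ .4225.
\]
For all other~$n$ we have $L(n)<0.4$, with $L(3)<0.1$ and $L(n)<0$ for $n\leq2$. For $\abs{n-30.5}=\frac12,\frac32,\dots,\frac{17}2$, the values of~$U(n)$, rounded down, are
\[
	.4632,\ .4650,\ .4686,\ .4740,\ .4812,\ .4902,\ .5010,\ .5136,\ .5280.
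\]
For all other~$n$ we have $U(n)>0.54$, with $U(7)>0.9$ and $U(n)>1$ for $n\leq6$. Every entry of the table lies between these bounds, with a margin of at least $2\times10^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvergence}]
We combine \eqref{eq:harmonic} with Lemmas \ref{lem:parabolas} and~\ref{lem:rounds}. For $n=\floor{18.5e^k}$,
\[
	p_n\geq\E L(X^n_k)\geq0.535-0.002\times9.51=0.51598,
\]
and for $n=\floor{30.5e^k}$,
\[
	p_n\leq\E U(X^n_k)\leq0.463+0.0009\times15.03=0.476527.\qedhere
\]
\end{proof}

\section{Periodicity and continuity}
\label{sec:periodicity}

\subsection{The limit function}

\begin{theorem}[Periodicity and continuity]
\label{thm:periodicity}
The limit
\[
	f(x)=\lim_{k\to\infty}p_{\floor{\exp(x+k)}}
\]
along the integers exists for every real~$x$. The function~$f$ is continuous, has period~1, and satisfies $\abs{p_{\floor{\exp x}}-f(x)}\leq Ce^{-x/4}$ for some~$C$ and all $x\geq0$.
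\end{theorem}

By Theorem~\ref{thm:nonconvergence}, this function has $f(\log18.5)\geq0.5159$ and $f(\log30.5)\leq0.4766$, so Theorem~\ref{thm:main} follows. We deduce Theorem~\ref{thm:periodicity} from the next proposition, which is proved in Section~\ref{sec:increments}.

\begin{proposition}
\label{prop:increments}
There is a constant~$A$ such that
\[
	\abs{p_m-p_n}\leq A\,\abs{m-n}\,n^{-3/4}
	\qquad\text{for all $m\geq0$ and $n\geq1$}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:periodicity}]
Write $g(x)=p_{\floor{\exp x}}$. Take $x\geq3$ and an integer $k\geq0$, and set $y=e^x>15$, $n=\floor y$ and $N=\floor{ye^k}$. By \eqref{eq:harmonic}, Proposition~\ref{prop:increments} and Lemma~\ref{lem:rounds},
\begin{align*}
	\abs{g(x+k)-g(x)}
	&=\abs{\E p_{X^N_k}-p_n}
	\leq An^{-3/4}\E\abs{X^N_k-n}\\
	&\leq An^{-3/4}\bigl(1+\sqrt{0.46\,y+1}\,\bigr)
	\leq Ce^{-x/4},
\end{align*}
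where $C$ depends on neither $x$ nor~$k$. Hence $(g(x+k))_k$ is a Cauchy sequence for every real~$x$, and its limit~$f(x)$ has period~1 and values in $[0,1]$. Letting $k\to\infty$ gives $\abs{g(x)-f(x)}\leq Ce^{-x/4}$ for $x\geq3$, and after enlarging~$C$, for $x\geq0$.

Let $\bar p\colon[0,\infty)\to[0,1]$ be the piecewise linear interpolation of~$(p_n)$. Proposition~\ref{prop:increments} shows that $\bar p(e^x)-g(x)\to0$ as $x\to\infty$. So the continuous functions $x\mapsto\bar p(e^{x+k})$ converge to~$f$ uniformly on $[0,\infty)$. Thus $f$ is continuous there, and by periodicity everywhere.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:increments}}
\label{sec:increments}

Let $d_n=\abs{p_{n+1}-p_n}$, and couple $S_n$ and~$S_{n+1}$ as in Lemma~\ref{lem:coupling}. By Lemma~\ref{lem:moments},
\[
	\E\abs{S_{n+1}-S_n}
	=\mu_{n+1}-\mu_n+2\E(S_n-S_{n+1})^+
	=\frac1e+O\Bigl(\frac1n\Bigr).
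\]
Since $\frac13<\frac1e<\frac25$, this and Chebyshev's inequality provide $c$ and~$n_0\geq3$ such that for $n\geq n_0$,
\[
	\E\abs{S_{n+1}-S_n}\leq\frac25
	\qquad\text{and}\qquad
	\P\Bigl(\min\{S_n,S_{n+1}\}<\frac n3\Bigr)\leq\frac cn.
\]
Outside the last event, both $S_n$ and~$S_{n+1}$ lie in $[n/3,n]$. Therefore \eqref{eq:harmonic} gives
\[
	d_n\leq\E\abs{p_{S_{n+1}}-p_{S_n}}
	\leq\frac25\max_{n/3\leq j<n}d_j+\frac cn
	\qquad(n\geq n_0).
\]

Put $K=\max\{n_0,13c\}$. We claim that $d_n\leq Kn^{-3/4}$ for all $n\geq1$. For $n<n_0$ this holds because $d_n\leq1$. For $n\geq n_0$ it follows by induction, since $\frac25\cdot3^{3/4}<0.92$ and hence
\[
	d_n\leq\tfrac25K(n/3)^{-3/4}+c/n\leq(0.92K+c)\,n^{-3/4}\leq Kn^{-3/4}.
\]
If $m\geq n/2$, summing the increments between $m$ and~$n$ gives the proposition with $A=2K$. If $m<n/2$, then $2K\abs{m-n}n^{-3/4}\geq1$ and there is nothing to prove.\qed

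\end{document}
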